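\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\Poiss}{\operatorname{Poiss}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\Casim}{\operatorname{Casim}}
\newcommand{\prV}{\operatorname{pr}_{V}}
\newcommand{\Hor}{\mathbb{H}}
\newcommand{\Ver}{\mathbb{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bd}{\bar{\partial}}

\title{A direct proof of the splitting of infinitesimal Poisson automorphisms
around symplectic leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The formula of Velasco-Barreras and Vorobiev for the first Poisson cohomology
near an embedded, possibly singular, symplectic leaf is given a short proof.
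The argument takes place in the Lichnerowicz complex itself and consists in
finding the vector fields whose coboundary is horizontal. It needs no structure
equations, no bigraded model of the complex and no spectral sequence.

\medskip\noindent
\emph{2020 Mathematics Subject Classification:} 53D17; 53C05; 53C12.
\end{abstract}

\section{Introduction}

The subject of this note is the space of Poisson vector fields near a
symplectic leaf.

For a Poisson manifold $(M,\Psi)$, define $\Psi^{\sharp}$ by
$\langle b,\Psi^{\sharp}a\rangle=\Psi(a,b)$ and put
\[
\Poiss(M,\Psi)=\{X\in\mathfrak{X}(M)\mid L_{X}\Psi=0\},\qquad
\Ham(M,\Psi)=\{\Psi^{\sharp}df\mid f\in C^{\infty}(M)\}.
\]
The quotient of these spaces is the first Poisson cohomology $H^{1}_{\Psi}(M)$.
When $\Psi$ has constant rank, $H^{1}_{\Psi}(M)$ is the sum of a part tangent to
the symplectic foliation and a part transversal to it \cite{Va,VK}.
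Velasco-Barreras and Vorobiev found a semilocal version of this decomposition
that allows singular leaves \cite[Claim~1.1]{VV}.

\begin{claim}\label{claim}
Every embedded symplectic leaf $S$ of $(M,\Psi)$ has a tubular neighborhood $N$
with the following properties. On $N$ one has $\Psi=\Psi_{H}+\Psi_{V}$, where
$\Psi_{H}$ has constant rank $\dim S$, and $\Psi_{V}$ is a Poisson tensor that is
tangent to the fibers and zero along $S$. Furthermore,
\begin{equation}\label{eq:claim}
H^{1}_{\Psi}(N)\cong H^{1}_{\bd}\oplus
\frac{\ker\{\rho:\cA\to H^{2}_{\bd}\}}{\Ham(N,\Psi_{V})}.
\end{equation}
\end{claim}

Here $\bd$ is a differential on the forms on $S$ with values in the Casimir
functions of $\Psi_{V}$, $\cA$ is a Lie algebra of vertical Poisson vector fields
of $\Psi_{V}$, and $\rho$ is an explicit linear map. The claim is a case of the
main theorem of \cite{VV}, which concerns an arbitrary coupling Poisson structure
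on a surjective submersion. We prove that theorem in full, with the same $\bd$,
$\cA$ and $\rho$ (Theorem~\ref{thm:main}).

The proof in \cite{VV} starts from Vorobiev's four structure equations for a
coupling \cite{Vo}. They are used to build a differential
$\partial_{2,-1}+\partial_{1,0}+\partial_{0,1}$ on a bigraded algebra, and to
identify the resulting complex with the Lichnerowicz complex, following
\cite{CF,Ma}. Two further computations with them show that the $2$-form
representing $\rho$ is Casimir-valued and closed. The spectral sequence argument
in \cite{VV} and the algebraic treatment of Pedroza, Velasco-Barreras and Vorobiev
\cite{PVV} rest on the same identification. M\u{a}rcu\c{t} and Sch\"u\ss ler
\cite{MS} recover and generalize the result through the spectral sequence of a Lie
algebroid extension, studied earlier by Brahic \cite{Br}, after determining its
second page. These methods also apply to higher degrees and to Dirac structures.

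For the theorem itself, none of these constructions is needed. We ask which
vector fields $X$ have a \emph{horizontal} Lichnerowicz coboundary $\delta X$.
The Leibniz rule gives the answer (Lemma~\ref{lem:key}): the vertical parts of
these fields are exactly the elements of $\cA$, and $\delta X$ corresponds to the
$2$-form that represents $\rho$. This form is therefore Casimir-valued and closed
because $\delta^{2}=0$, and it vanishes exactly when $X$ is Poisson. The only
facts we take from Poisson cohomology are that $\delta^{2}=0$ and that the Poisson
tensor maps the de Rham complex to the Lichnerowicz complex \cite{Li}.

Several ideas below are borrowed. Reading an obstruction off the coboundary of an
extension is the classical transgression \cite{HS}, and it is carried out for the
bigraded model in \cite{PVV}. The map from the de Rham complex is applied to
horizontal $1$-forms in \cite[Section~4]{VV}, and the exact sequences of
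Theorem~\ref{thm:main} come from there too. Coupling neighborhoods are due to
Vorobiev \cite{Vo}. What this note contributes is the direct route through
Lemmas~\ref{lem:hor} and~\ref{lem:key}.

Sections~\ref{sec:forms} and~\ref{sec:coupling} set up the notation and the
elementary facts about connections and couplings. The theorem and
Claim~\ref{claim} are proved in Section~\ref{sec:aut}.

\section{Derivatives of Horizontal Forms}\label{sec:forms}

Let $\pi:E\to B$ be a surjective submersion, let $\Ver=\ker d\pi$, and let
$TE=\Hor\oplus\Ver$ be an Ehresmann connection. We write $\prV$ for the projection
onto $\Ver$, $\Hor^{0}$ and $\Ver^{0}$ for the annihilators, and $u^{h}$ for the
horizontal lift of $u\in\mathfrak{X}(B)$. If $W$ and $W'$ are vertical vector
fields, then so are $[W,W']$ and $[u^{h},W]$.

A form is \emph{horizontal} if it is a section of $\wedge\Ver^{0}$. A multivector
field is \emph{horizontal} if it is a section of $\wedge\Hor$, that is, if it
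vanishes whenever one argument lies in $\Hor^{0}$. A horizontal $p$-form $\eta$ is
determined by its \emph{components}
\[
\eta(u_{1},\dots,u_{p}):=\eta(u_{1}^{h},\dots,u_{p}^{h})\in C^{\infty}(E),
\qquad u_{i}\in\mathfrak{X}(B).
\]
Its \emph{covariant exterior derivative} $\partial\eta$ is the horizontal form with
components
\[
(\partial\eta)(u_{0},\dots,u_{p}):=d\eta(u_{0}^{h},\dots,u_{p}^{h}).
\]
This is the operator denoted by $\partial^{\gamma}_{1,0}$ in \cite{VV}. For a
vertical vector field $W$, Cartan's formula and the verticality of the brackets
above give
\begin{equation}\label{eq:LW}
i_{W}d\eta=L_{W}\eta\ \text{ is horizontal},\qquad
(L_{W}\eta)(u_{1},\dots,u_{p})=W\bigl(\eta(u_{1},\dots,u_{p})\bigr).
\end{equation}

\section{Coupling Structures}\label{sec:coupling}

\paragraph{Geometric data}
A Poisson tensor $\Pi$ on $E$ is a \emph{coupling Poisson structure} if
$\Hor:=\Pi^{\sharp}(\Ver^{0})$ is a complement of $\Ver$. Fix such a $\Pi$. By
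counting ranks, $\Pi^{\sharp}:\Ver^{0}\to\Hor$ is an isomorphism. Since
$\Pi(\Ver^{0},\Hor^{0})=0$, we have
\[
\Pi=\Pi_{H}+P,\qquad \Pi_{H}\in\Gamma(\wedge^{2}\Hor),\quad
P\in\Gamma(\wedge^{2}\Ver),\quad \operatorname{rank}\Pi_{H}=\dim B.
\]
We define $\Ham(E,P)$ as in the Introduction and put
$\Casim(E,P)=\{f\in C^{\infty}(E)\mid P^{\sharp}df=0\}$. The Jacobi identity for
$P$ is not assumed; it will be part of Theorem~\ref{thm:main}.

Throughout, $\xi$ and $\xi'$ denote sections of $\Hor^{0}$, and $\theta_{u}$ is the
section of $\Ver^{0}$ that $\Pi^{\sharp}$ sends to $u^{h}$. These $1$-forms span
$T^{*}E$ at every point, and
\begin{equation}\label{eq:frame}
\Pi^{\sharp}\theta_{u}=u^{h},\qquad
\Pi^{\sharp}\xi=P^{\sharp}\xi\in\Gamma(\Ver),\qquad
(P^{\sharp}\xi)f=-\langle\xi,P^{\sharp}df\rangle .
\end{equation}
The \emph{coupling form} is the horizontal $2$-form $\sigma$ with components
\begin{equation}\label{eq:sigma}
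\sigma(u,v):=\Pi(\theta_{u},\theta_{v})=-\langle\theta_{u},v^{h}\rangle .
\end{equation}

\paragraph{The Lichnerowicz complex}
Put $\{f,g\}=\Pi(df,dg)$ and $X_{f}=\Pi^{\sharp}df=\{f,\cdot\}$. The Lichnerowicz
differential \cite{Li} of a $p$-vector field $A$ is given by
\begin{align*}
(\delta A)(df_{0},\dots,df_{p})
&=\sum_{i}(-1)^{i}X_{f_{i}}\bigl(A(df_{0},\dots,\widehat{df_{i}},\dots,df_{p})\bigr)\\
&\quad+\sum_{i<j}(-1)^{i+j}
A(d\{f_{i},f_{j}\},df_{0},\dots,\widehat{df_{i}},\dots,\widehat{df_{j}},\dots,df_{p}).
\end{align*}
It satisfies $\delta^{2}=0$. On functions and vector fields, $\delta f=-X_{f}$ and
$\delta X=-L_{X}\Pi$. To a $p$-form $\eta$ on $E$ we attach the $p$-vector field
\[
(\Phi\eta)(a_{1},\dots,a_{p}):=\eta(\Pi^{\sharp}a_{1},\dots,\Pi^{\sharp}a_{p}).
\]
Because $[X_{f},X_{g}]=X_{\{f,g\}}$, the formula for $\delta\Phi\eta$ is the usual
formula for $d\eta(X_{f_{0}},\dots,X_{f_{p}})$. Thus
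\begin{equation}\label{eq:chain}
\delta\Phi=\Phi d .
\end{equation}
By \eqref{eq:frame}, $\Phi$ restricts to a \emph{bijection from horizontal forms to
horizontal multivector fields}, under which
$(\Phi\eta)(\theta_{u_{1}},\dots,\theta_{u_{p}})=\eta(u_{1},\dots,u_{p})$. In
particular, every vector field on $E$ can be written uniquely as $Y+\Phi\beta$,
with $Y$ vertical and $\beta$ a horizontal $1$-form.

\paragraph{Neighborhoods of a leaf}
The following lemma of \cite{Vo} reduces Claim~\ref{claim} to the coupling case.

\begin{lemma}\label{lem:nbhd}
Let $S$ be an embedded symplectic leaf of $(M,\Psi)$. On every sufficiently small
tubular neighborhood $\pi:N\to S$, the tensor $\Psi$ is a coupling Poisson
structure whose vertical part vanishes along $S$.
\end{lemma}

\begin{proof}
At $x\in S$, the bivector $\Psi_{x}$ is a nondegenerate element of
$\wedge^{2}T_{x}S$, and the restriction map $\Ver^{0}_{x}\to T^{*}_{x}S$ is
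bijective. Hence $\Psi^{\sharp}(\Ver^{0}_{x})=T_{x}S$. The coupling condition says
that $d\pi\circ\Psi^{\sharp}:\Ver^{0}\to\pi^{*}TS$ is invertible. It holds along
$S$, and therefore near $S$. Finally, $\Psi_{x}\in\wedge^{2}T_{x}S=\wedge^{2}\Hor_{x}$
has no vertical part.
\end{proof}

\section{Infinitesimal Automorphisms of a Coupling}\label{sec:aut}

\paragraph{The operator $\bd$}
Let $\cC^{p}$ be the space of horizontal $p$-forms all of whose components lie in
$\Casim(E,P)$. Equivalently,
$\cC^{p}=\Omega^{p}(B)\otimes_{C^{\infty}(B)}\Casim(E,P)$.

\begin{lemma}\label{lem:hor}
Let $\eta$ be a horizontal $p$-form. Then $\delta\Phi\eta$ is horizontal if and only
if $\eta\in\cC^{p}$, and in that case $\delta\Phi\eta=\Phi\partial\eta$.
\end{lemma}

\begin{proof}
By \eqref{eq:chain}, \eqref{eq:frame} and \eqref{eq:LW},
\begin{equation}\label{eq:dPhi}
i_{\xi}\,\delta\Phi\eta=\Phi(L_{P^{\sharp}\xi}\,\eta),\qquad
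(\delta\Phi\eta)(\theta_{u_{0}},\dots,\theta_{u_{p}})=(\partial\eta)(u_{0},\dots,u_{p}).
\end{equation}
The form $L_{P^{\sharp}\xi}\,\eta$ is horizontal, with components
$-\langle\xi,P^{\sharp}d(\eta(u_{1},\dots,u_{p}))\rangle$. So the first expression
vanishes for all $\xi$ exactly when $\eta\in\cC^{p}$. The second identity then gives
$\delta\Phi\eta=\Phi\partial\eta$.
\end{proof}

In particular, for a horizontal $p$-form $\eta$,
\begin{equation}\label{eq:closed}
\delta\Phi\eta=0\quad\Longleftrightarrow\quad
\eta\in\cC^{p}\ \text{ and }\ \partial\eta=0 .
\end{equation}
If $\eta\in\cC^{p}$, then $\delta\Phi\partial\eta=\delta^{2}\Phi\eta=0$, so
\eqref{eq:closed} gives $\partial\eta\in\cC^{p+1}$ and $\partial\partial\eta=0$.
Thus $\bd:=\partial|_{\cC^{*}}$ makes $\cC^{*}$ a cochain complex. We denote its
cocycles, coboundaries and cohomology by $Z^{p}_{\bd}$, $B^{p}_{\bd}$ and
$H^{p}_{\bd}$.

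\paragraph{The algebra $\cA$}
Define
\[
\cA:=\{Y\in\Gamma(\Ver)\mid L_{Y}P=0\ \text{ and }\
[u^{h},Y]\in\Ham(E,P)\ \text{ for all }u\in\mathfrak{X}(B)\}.
\]
Since $[Y,P^{\sharp}df]=P^{\sharp}d(Yf)$ whenever $L_{Y}P=0$, the Jacobi identity for
vector fields shows that $\cA$ is a Lie algebra. Call a horizontal $1$-form $\beta$
a \emph{potential} of $Y\in\cA$ if
\begin{equation}\label{eq:pot}
[u^{h},Y]+P^{\sharp}d(\beta(u))=0\qquad\text{for all }u\in\mathfrak{X}(B).
\end{equation}

Every $Y\in\cA$ has a potential. Indeed, embed $B$ in $\mathbb{R}^{n}$ and let $e_{k}$
be the orthogonal projection of $\partial/\partial x^{k}$ onto $TB$, so that
$u=\sum_{k}dx^{k}(u)\,e_{k}$. Choose $f_{k}$ with $[e_{k}^{h},Y]=-P^{\sharp}df_{k}$.
Both terms of \eqref{eq:pot} are $C^{\infty}(B)$-linear in $u$, because $Y$ and $P$
are vertical. Hence $\beta=\sum_{k}f_{k}\,\pi^{*}dx^{k}$ is a potential. By
\eqref{eq:pot}, the potentials of $Y$ are then exactly the forms $\beta+c$ with
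$c\in\cC^{1}$.

The next lemma is the main step.

\begin{lemma}\label{lem:key}
Let $Y$ be a vertical vector field and $\beta$ a horizontal $1$-form. Then
$\delta(Y+\Phi\beta)$ is horizontal if and only if $Y\in\cA$ and $\beta$ is a
potential of $Y$. In that case
\begin{equation}\label{eq:key}
\delta(Y+\Phi\beta)=\Phi\tau_{Y,\beta},\qquad\text{where}\quad
\tau_{Y,\beta}:=L_{Y}\sigma+\partial\beta .
\end{equation}
\end{lemma}

\begin{proof}
The two summands take the following values:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
 & \delta Y & \delta\Phi\beta\\ \hline
(\xi,\xi') & -(L_{Y}P)(\xi,\xi') & 0\\
(\theta_{u},\xi) & \langle\xi,[u^{h},Y]\rangle
                 & \langle\xi,P^{\sharp}d(\beta(u))\rangle\\
(\theta_{u},\theta_{v}) & (L_{Y}\sigma)(u,v) & (\partial\beta)(u,v)
\end{array}
\]
The right column is \eqref{eq:dPhi} with $p=1$. For the left column, use
$\delta Y=-L_{Y}\Pi$. Each of the three terms in the Leibniz expansion of
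$(L_{Y}\Pi_{H})(\xi,\xi')$ has $\xi$ or $\xi'$ as an argument of $\Pi_{H}$ and so
vanishes. This gives the first entry. For any $1$-form $b$, the Leibniz rule and
$\Pi^{\sharp}\theta_{u}=u^{h}$ give
\[
(\delta Y)(\theta_{u},b)
=\langle b,[u^{h},Y]\rangle-\langle L_{Y}\theta_{u},\Pi^{\sharp}b\rangle ,
\]
where $[u^{h},Y]$ is vertical and $L_{Y}\theta_{u}$ is horizontal. For $b=\xi$ the
second term vanishes. For $b=\theta_{v}$ the first term vanishes, and what remains
is $-Y\langle\theta_{u},v^{h}\rangle=(L_{Y}\sigma)(u,v)$, by \eqref{eq:LW} and
\eqref{eq:sigma}. This proves the table.

Now $\delta(Y+\Phi\beta)$ is horizontal exactly when each of the first two rows sums
to zero. As $L_{Y}P\in\Gamma(\wedge^{2}\Ver)$, this means that $L_{Y}P=0$ and that
\eqref{eq:pot} holds. The third row is then \eqref{eq:key}.
\end{proof}

\paragraph{The map $\rho$}
Let $\beta$ be a potential of $Y\in\cA$. Applying $\delta$ to \eqref{eq:key} gives
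$\delta\Phi\tau_{Y,\beta}=0$, so $\tau_{Y,\beta}\in Z^{2}_{\bd}$ by
\eqref{eq:closed}. Also $\tau_{Y,\beta+c}=\tau_{Y,\beta}+\bd c$ for $c\in\cC^{1}$.
Hence, as $\beta$ runs over the potentials of $Y$, \emph{the form $\tau_{Y,\beta}$ runs
over one entire cohomology class}. This defines the linear map of \cite{VV},
\[
\rho:\cA\longrightarrow H^{2}_{\bd},\qquad \rho(Y):=[L_{Y}\sigma+\partial\beta].
\]

\begin{theorem}\label{thm:main}
Let $\Pi=\Pi_{H}+P$ be a coupling Poisson structure on a surjective submersion
$\pi:E\to B$. Then $P$ is a Poisson tensor, and the sequences
\begin{gather}
0\longrightarrow Z^{1}_{\bd}\xrightarrow{\ \Phi\ }\Poiss(E,\Pi)
\xrightarrow{\ \prV\ }\ker\rho\longrightarrow0,\label{eq:seqZ}\\
0\longrightarrow B^{1}_{\bd}\xrightarrow{\ \Phi\ }\Ham(E,\Pi)
\xrightarrow{\ \prV\ }\Ham(E,P)\longrightarrow0\label{eq:seqB}
\end{gather}
are exact. Consequently, there are isomorphisms of vector spaces
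\begin{equation}\label{eq:main}
\Poiss(E,\Pi)\cong Z^{1}_{\bd}\oplus\ker\rho,\qquad
H^{1}_{\Pi}(E)\cong H^{1}_{\bd}\oplus\frac{\ker\rho}{\Ham(E,P)} .
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:key}, $Y+\Phi\beta$ is Poisson if and only if $Y\in\cA$, $\beta$ is
a potential of $Y$, and $\tau_{Y,\beta}=0$. For a given $Y\in\cA$, such a $\beta$
exists exactly when the class $\rho(Y)$ contains the zero form. For $Y=0$, the
solutions are the $\beta\in Z^{1}_{\bd}$. This proves \eqref{eq:seqZ}.

The vertical part of $X_{f}$ is $P^{\sharp}df$. It vanishes exactly when
$f\in\cC^{0}$, and then $X_{f}=-\delta f=-\Phi\bd f$ by Lemma~\ref{lem:hor}. This
proves \eqref{eq:seqB}.

Since $X_{f}$ is Poisson, \eqref{eq:seqZ} gives $P^{\sharp}df\in\ker\rho$. In
particular $L_{P^{\sharp}df}P=0$ for every $f$, which is the Jacobi identity for $P$.
Moreover, each term of \eqref{eq:seqB} is a subspace of the corresponding term of
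\eqref{eq:seqZ}, so the quotients form an exact sequence
\[
0\longrightarrow H^{1}_{\bd}\longrightarrow H^{1}_{\Pi}(E)\longrightarrow
\frac{\ker\rho}{\Ham(E,P)}\longrightarrow0 .
\]
Short exact sequences of vector spaces split, and \eqref{eq:main} follows.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim}]
Take $N$ from Lemma~\ref{lem:nbhd} and apply Theorem~\ref{thm:main} to
$\Pi=\Psi|_{N}$, with $\Psi_{H}=\Pi_{H}$ and $\Psi_{V}=P$.
\end{proof}

\paragraph{Relation to the structure equations}
The proof did not use the structure equations of \cite{Vo}. In fact, three of the
four follow from Lemma~\ref{lem:key} applied to the Poisson vector fields
$X_{f}=P^{\sharp}df+\Phi(-\partial f)$. The three rows of the table give,
respectively,
\[
[P,P]=0,\qquad L_{u^{h}}P=0,\qquad
[u^{h},v^{h}]-[u,v]^{h}=-P^{\sharp}d(\sigma(u,v)).
\]
The fourth equation, $\partial\sigma=0$, plays no role in the argument.

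\begin{thebibliography}{99}

\bibitem{Br} O.~Brahic, Extensions of Lie brackets,
\emph{J. Geom. Phys.} \textbf{60} (2010), 352--374; arXiv:0810.1462.

\bibitem{CF} M.~Crainic and R.~L.~Fernandes, Stability of symplectic leaves,
\emph{Invent. Math.} \textbf{180} (2010), 481--533; arXiv:0810.4437.

\bibitem{HS} G.~Hochschild and J.-P.~Serre, Cohomology of Lie algebras,
\emph{Ann. of Math.} \textbf{57} (1953), 591--603.

\bibitem{Li} A.~Lichnerowicz, Les vari\'et\'es de Poisson et leurs alg\`ebres de Lie
associ\'ees, \emph{J. Differential Geom.} \textbf{12} (1977), 253--300.

\bibitem{Ma} I.~M\u{a}rcu\c{t}, \emph{Normal forms in Poisson geometry},
Ph.D. thesis, Utrecht University, 2013; arXiv:1301.4571.

\bibitem{MS} I.~M\u{a}rcu\c{t} and A.~Sch\"u\ss ler, The Serre spectral sequence of a
Lie subalgebroid, arXiv:2405.00419.

\bibitem{PVV} A.~Pedroza, E.~Velasco-Barreras and Yu.~Vorobiev, Bigraded cochain
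complexes and Poisson cohomology, arXiv:1903.01727.

\bibitem{Va} I.~Vaisman, Remarks on the Lichnerowicz--Poisson cohomology,
\emph{Ann. Inst. Fourier} \textbf{40} (1990), 951--963.

\bibitem{VV} E.~Velasco-Barreras and Yu.~Vorobiev, On the splitting of infinitesimal
Poisson automorphisms around symplectic leaves,
\emph{Differential Geom. Appl.} \textbf{59} (2018), 12--34; arXiv:1604.01414.

\bibitem{VK} Yu.~M.~Vorob'ev and M.~V.~Karasev, Poisson manifolds and the Schouten
bracket, \emph{Funct. Anal. Appl.} \textbf{22} (1988), 1--9.

\bibitem{Vo} Yu.~Vorobjev, Coupling tensors and Poisson geometry near a single
symplectic leaf, \emph{Banach Center Publ.} \textbf{54} (2001), 249--274;
arXiv:math/0008162.

\end{thebibliography}
\end{document}
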